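# Hypersurface singularities whose metric tangent cones are not complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension at least four, we construct isolated klt hypersurface singularities whose stable degeneration and metric tangent cone are not complete intersections. Up to a smooth factor, every special degeneration of a smooth point occurs in such a tangent cone.

## 1. Introduction

### 1.1 Stable degenerations

Let $x\in X$ be a complex klt singularity of dimension $n$. The normalized volume of a valuation $v$ centred at $x$ is $\widehat{\mathrm{vol}}(v)=A_X(v)^n\,\mathrm{vol}(v)$, where $A_X$ is the log discrepancy [Li2]. A klt cone is *K-semistable* if the valuation $\mathrm{wt}$ given by its grading minimizes $\widehat{\mathrm{vol}}$ at the vertex; this agrees with the usual definition by [LX2]. We use the following results.

**(A)** There is a minimizer $v$ of $\widehat{\mathrm{vol}}$, unique up to scaling, hence invariant under all automorphisms fixing $x$. It is quasi-monomial, and $\mathrm{gr}_v\mathcal O_{X,x}$ is finitely generated [Bl, Xu, XZ1, XZ2]. The cone $X_0=\operatorname{Spec}\mathrm{gr}_v\mathcal O_{X,x}$ is the *stable degeneration* of $X$.

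**(B)** A quasi-monomial valuation with finitely generated graded ring is a minimizer if and only if the spectrum of this ring is a K-semistable klt cone [LX2].

**(C)** The cone $X_0$ specializes to a unique K-polystable cone $C_xX$, by a special test configuration which can be taken equivariant under any torus containing the grading [LWX]. When $x$ lies on a non-collapsed limit of polarized Kähler–Einstein manifolds, $C_xX$ is the metric tangent cone at $x$ [DS, LWX]. We call it the *tangent cone* in all cases.

For the standard examples of hypersurface singularities, such as the $A_k$ singularities, $X_0$ is found by giving weights to the coordinates and keeping the terms of lowest weight in the equation. More generally, one may add variables and equations first, which produces a weighted complete intersection. Does this procedure always find the minimizer? In other words, is the stable degeneration of a complete intersection singularity again a complete intersection?

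### 1.2 Statement of the results

The answer is yes for surfaces, since a Du Val singularity is its own stable degeneration. It is no from dimension four on.

**Theorem 1.1.** *For every $n\ge4$, there is an isolated klt hypersurface singularity of dimension $n$ such that neither $X_0$ nor $C_xX$ is a complete intersection.*

In large dimension much more is true. By a *special degeneration of $\mathbb A^N$* we mean a Gorenstein klt cone $Y_0=\operatorname{Spec}\mathrm{gr}_v\mathcal O_{\mathbb A^N,0}$ of finite type, where $v$ is a divisorial valuation centred at $0$ with value group $\mathbb Z$. Every Kollár component over $0$ gives one. Indeed $Y_0$ is then klt by [LX1], and the extended Rees algebra is Cohen–Macaulay and factorial, hence Gorenstein.

**Theorem 1.2.** *Let $Y_0$ be a special degeneration of $\mathbb A^N$, with $N\geq 2$. For $j\gg0$, there is an isolated klt hypersurface singularity of dimension $N+j-1$ such that*
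$$X_0\simeq C_xX\simeq\{u_1\cdots u_j=F\}\subset Y_0\times\mathbb A^j$$
*for some homogeneous function $F$ on $Y_0$. In particular, $Y_0\times\mathbb G_m^{j-1}$ is an open subset of $C_xX$.*

**Corollary 1.3.** *If $p\ge2$ and $n\ge5p^4$, there is an isolated klt hypersurface singularity of dimension $n$ whose tangent cone has embedding dimension $n-p^2+\binom{2p}{p}$. This embedding dimension is therefore not bounded by any polynomial in $n$.*

We do not decide the question in dimension three. Nor do we know whether the embedding dimension is bounded when $n$ is fixed.

### 1.3 The cone over a quartic threefold

Theorem 1.1 comes from one example, in which symmetry gives enough information about the minimizer without computing it.

Identify $\mathbb A^4$ with the space of binary cubics $a_0s^3+3a_1s^2t+3a_2st^2+a_3t^3$. Put
$$h_0=a_0a_2-a_1^2,\qquad h_1=a_0a_3-a_1a_2,\qquad h_2=a_1a_3-a_2^2,\qquad \Delta=h_1^2-4h_0h_2 .$$
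The $h_i$ define the twisted cubic $\Gamma\subset\mathbb P^3$, and the discriminant $\Delta$ defines a quartic surface $D$. The only irreducible $PGL_2$-invariant closed subsets of $\mathbb P^3$ are $\Gamma$, $D$ and $\mathbb P^3$.

**Proposition 1.4.** *The hypersurface $X=\{z^4=\Delta\}\subset\mathbb A^5$ is klt, and its stable degeneration at $0$ is not a complete intersection.*

**Proof.** The surface $D$ is smooth away from $\Gamma$. On the chart $a_0=1$, translate the variable to put a cubic in the form $s^3+ps+q$. This identifies $(\mathbb P^3,D)$ with $\mathbb A^1\times(\mathbb A^2,\{4p^3+27q^2=0\})$. A cusp has log canonical threshold $5/6$, so $(\mathbb P^3,\frac34D)$ is a klt log Fano pair. Its cone is klt, and so is the cyclic cover $X$.

*Step 1: reduction to $\mathbb A^4$.* For a quasi-monomial valuation $w$ centred at $0\in\mathbb A^4$, set
$$\Phi(w)=\big(A_{\mathbb A^4}(w)-\tfrac34w(\Delta)\big)^4\,\mathrm{vol}(w).$$
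If $v$ extends $w$ to $X$, then $A_X(v)=A_{\mathbb A^4}(w)-\frac34w(\Delta)$, and
$$v\Big(\sum_{i=0}^3g_iz^i\Big)\ \ge\ \min_i\Big(w(g_i)+\frac i4w(\Delta)\Big).\tag{1}$$
Hence $\widehat{\mathrm{vol}}(v)\le4\Phi(w)$. If $v$ is $\mu_4$-invariant, its valuation ideals split into eigenspaces, so both inequalities are equalities.

From now on $v$ is the minimizer and $w$ its restriction. By (A), $w$ minimizes $\Phi$. It is also $GL_2$-invariant, because every element of $GL_2$ lifts to an automorphism of $X$. After rescaling, $w=\mathrm{ord}_0+\bar w$ on homogeneous polynomials, where $\bar w$ is a $PGL_2$-invariant valuation on $\mathbb P^3$.

*Step 2: the centre of $\bar w$ is $\Gamma$.* Otherwise $\bar w=t\,\mathrm{ord}_D$ with $t\ge0$. Then $A_{\mathbb A^4}(w)=w(\Delta)=4+t$. The graded ring of $w$ is $\mathbb C[a_0,\dots,a_3,y]/(\Delta)$ with $y$ of weight $4+t$, so $\mathrm{vol}(w)=4/(4+t)$. This gives $\Phi(w)=(1+t/4)^3\ge1$. It is thus enough to find a valuation with $\Phi<1$.

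Let $e$ be the monomial valuation along $\Gamma$ with $e(p)=2$ and $e(q)=3$. We have $A_{\mathbb P^3}(e)=5$, $e(D)=6$ and $e\ge2\,\mathrm{ord}_\Gamma$. For $w_t=\mathrm{ord}_0+te$, it follows that
$$A_{\mathbb A^4}(w_t)-\tfrac34w_t(\Delta)=1+\tfrac t2 .$$
Let $E$ be the exceptional divisor of the blow-up of $\Gamma$, and $H$ the hyperplane class. By Li's formula for the derivative of the volume [Li1],
$$\mathrm{vol}(\mathrm{ord}_0+\sigma\,\mathrm{ord}_\Gamma)=1-4\sigma S+o(\sigma),\qquad S=\int_0^\infty\mathrm{vol}(H-\lambda E)\,d\lambda .$$
Since $\Gamma$ is cut out by quadrics, $H-\lambda E$ is nef for $0\le\lambda\le\frac12$. Therefore
$$S\ge\int_0^{1/2}(1-9\lambda^2+10\lambda^3)\,d\lambda=\frac9{32}.$$
Taking $\sigma=2t$, we obtain
$$\Phi(w_t)\le(1+\tfrac t2)^4\big(1-\tfrac94t+o(t)\big)=1-\tfrac t4+o(t),$$
which is less than $1$ for small $t>0$.

*Step 3: conclusion.* Since $v$ is invariant under homotheties, $\mathrm{gr}_v\mathcal O_{X,0}$ is also graded by degree. By (1), the initial forms of $a_0,\dots,a_3,z$ are a basis of its part of degree one. Complete them to a minimal system of homogeneous generators, and let $I$ be the ideal of relations. It has no element of degree one.

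By Step 2, $w(a_i)=1$ and $w(h_i)>2$, so $h_0,h_1,h_2\in I$. These three independent quadrics belong to a minimal system of generators of $I$. They generate an ideal of height two, so they are not a regular sequence. Hence $I$ is not a complete intersection ideal. ∎

### 1.4 Plan of the paper

Section 2 recalls the form of torus-invariant valuations and shows how to make a singularity isolated without changing its stable degeneration. This proves Theorem 1.1.

Section 3 proves Theorem 1.2. The variables $u_i$ make the normalized volume depend on a high power of the order of $F$. For general $F$, this outweighs any instability of $Y_0$. The estimate, Proposition 3.2, gives an explicit value of $j$. Section 4 applies it to cones over Schubert divisors.

### 1.5 Related work

Collins and Székelyhidi [CS] used torus symmetry to decide the K-stability of threefold singularities of the form $uv=F(x,y)$. It is well known that a special valuation can be made optimal by adding a general boundary with large coefficient; see [BLX] for the global version. In Theorem 1.2, the equation $u_1\cdots u_j=F$ replaces that boundary.

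For pairs moving in families, limits in which the ambient space degenerates are known: $\mathbb P(1,4,25)$ appears in the K-moduli of plane quintics [ADL]. Here the singularity is fixed and there is no boundary.

Smooth Fano complete intersections other than linear spaces and quadrics are conjectured to be K-stable (see [CDG]). Recent proofs for cubics and quartics proceed by reconstructing the equations of a K-polystable limit (see [LiuXu]). Proposition 1.4 concerns a singular quartic and does not contradict the conjecture. It shows that K-semistability alone does not force a degeneration of a hypersurface to be a complete intersection.

## 2. Valuations and initial forms

**Conventions 2.1.** We work over $\mathbb C$. All valuations are quasi-monomial. For a rational volume form $\omega$, we set $A_\omega(w)=A_M(w)+w(\operatorname{div}_M\omega)$, which does not depend on the smooth proper model $M$. If $\omega$ generates the canonical sheaf of $X$, then $A_\omega=A_X$ on valuations with a centre on $X$.

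### 2.1 Invariant valuations

**Lemma 2.2.** *Let $K$ be a function field, $\omega$ a rational volume form on $K$, and $w$ a valuation on $K(t_1,\dots,t_k)$ invariant under scaling of the $t_i$. Put $w'=w|_K$ and $\gamma_i=w(t_i)$. Then*
$$w\Big(\sum h_\beta t^\beta\Big)=\min_\beta\big(w'(h_\beta)+\langle\beta,\gamma\rangle\big),\qquad A_{\omega\wedge\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_k}{t_k}}(w)=A_\omega(w').$$

**Proof.** The subspaces $\{w\ge\lambda\}$ of $K[t^{\pm1}]$ are stable under the torus, which gives the first formula.

Choose coordinates $y$ in which $w'$ is monomial, and write $\omega=h\bigwedge dy_i/y_i$. Then $w$ is monomial in $(y,t)$, and both log discrepancies equal $w'(h)$. ∎

We will apply this to a Gorenstein cone $Y$ with a faithful $\mathbb Z$-grading, whose canonical module is generated in weight $a$. The generator is $t^a\omega'\wedge dt/t$, where $t$ is a rational function of weight one and $\omega'$ is a volume form on the field of invariants. If $w$ is $\mathbb G_m$-invariant, then $w+c\,\mathrm{wt}$, defined on homogeneous functions, is again an invariant valuation. The lemma gives
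$$A(\mathrm{wt})=a,\qquad A(w+c\,\mathrm{wt})=A(w)+ca.\tag{2}$$

### 2.2 Making the singularity isolated

**Lemma 2.3.** *Let $\tilde v$ be a valuation centred at $0\in\mathbb A^{n+1}$ with finitely generated graded ring $P$. Let $G$ be a polynomial with initial form $g\in P$, and assume that $\operatorname{Spec}P/(g)$ is a K-semistable klt cone. Let $G'$ be a general form of large degree.*

*Then $X=\{G+G'=0\}$ has an isolated klt singularity at $0$, with stable degeneration $\operatorname{Spec}P/(g)$.*

**Proof.** The singularity is isolated by Bertini's theorem. For $\deg G'\gg0$ we have $\tilde v(G')>\tilde v(G)$, so the initial form of $G+G'$ is $g$. Since $P$ is a domain, the initial ideal of $(G+G')$ is $(g)$. The quotient filtration on $\mathcal O_{X,0}$ therefore has graded ring $P/(g)$.

This filtration is separated, by Izumi's inequality and Krull's theorem. As $P/(g)$ is a domain of dimension $n$, the filtration comes from a valuation $v$ satisfying Abhyankar's equality, that is, from a quasi-monomial valuation.

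The valuation $v$ induces a flat degeneration of $X$ to $\operatorname{Spec}P/(g)$ (see [LX2]). By [El], $X$ has rational singularities. Being a hypersurface, it is klt. By (B), $v$ is the minimizer. ∎

**Proof of Theorem 1.1.** Let $X$, $v$ and $w$ be as in Proposition 1.4. Equality in (1) gives
$$\mathrm{gr}_v\mathcal O_{X,0}=B[z]/(z^4-\mathrm{in}\,\Delta),\qquad B=\mathrm{gr}_w\mathcal O_{\mathbb A^4,0}.$$
The ring $B$ is the subring of $\mu_4$-invariants, so it is finitely generated.

Put $k=n-4$. By (A) and Lemma 2.2, the minimizer on $X\times\mathbb A^k$ is given by a valuation $v'$ on $X$ and weights $\gamma_1,\dots,\gamma_k$. Its normalized volume is
$$\frac{(A_X(v')+\sum\gamma_i)^n\,\mathrm{vol}(v')}{\gamma_1\cdots\gamma_k}.$$
The minimum over $\gamma$ is a constant multiple of $\widehat{\mathrm{vol}}(v')$, so we may take $v'=v$. The stable degeneration of $X\times\mathbb A^k$ is thus
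$$\operatorname{Spec}B[z,t_1,\dots,t_k]/(z^4-\mathrm{in}\,\Delta).$$
It is not a complete intersection, by Proposition 1.4.

Extend $w$ monomially to $\mathbb A^{n+1}$, with weights $v(z),\gamma_1,\dots,\gamma_k$. Lemma 2.3, applied to $G=z^4-\Delta$, gives an isolated hypersurface singularity with the same stable degeneration. Being a complete intersection is an open condition in flat families, so by (C) its tangent cone is not a complete intersection either. ∎

## 3. The cones $u_1\cdots u_j=F$

Let $Y_0=\operatorname{Spec}B$ be a special degeneration of $\mathbb A^N$, defined by a valuation $v$, and put $a=A_{Y_0}(\mathrm{wt})$. Fix $C>0$ such that
$$\mathrm{lct}(Y_0;h)\ge\frac1{Ck}\qquad\text{for all }k\ge1\text{ and all nonzero }h\in B_k.\tag{3}$$
Such a constant exists. The threshold of a homogeneous function is attained at the vertex, the order of $h$ there is at most $k$, and the Izumi inequality for klt singularities [Li2] applies.

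Fix an integer
$$j>2NaC+1.\tag{4}$$
Choose a multiple $\tau\ge2a$ of $j$, larger than the weights of a system of generators of $B$, such that $B_\tau$ has no common zero outside the vertex. Let $F\in B_\tau$ be general. By Bertini's theorem, $(Y_0,\operatorname{div}F)$ is log canonical outside the vertex.

Set
$$Z=\{u_1\cdots u_j=F\}\subset Y_0\times\mathbb A^j,\qquad \mathrm{wt}(u_i)=\tau/j .$$
Let $T'\simeq\mathbb G_m^{j-1}$ be the torus that scales the $u_i$ and preserves their product. Let $T$ be the torus generated by $T'$ and the grading.

### 3.1 Log discrepancies and volumes

**Lemma 3.1.** *The cone $Z$ is klt. Let $w$ be a $T'$-invariant valuation centred at its vertex, with restriction $w'$ to $Y_0$. Then*
$$\widehat{\mathrm{vol}}(w)\ \ge\ j^j\,\frac{A_{Y_0}(w')^{N+j-1}\,\mathrm{vol}(w')}{w'(F)^{j-1}},$$
*with equality if the $w(u_i)$ are all equal.*

**Proof.** As a hypersurface in a Gorenstein variety, $Z$ is Gorenstein. The locus where two of the $u_i$ vanish has codimension two in $Z$. Its complement is covered by $j$ overlapping copies of $Y_0\times\mathbb G_m^{j-1}$. So $Z$ is normal and irreducible.

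If $\omega$ generates the canonical module of $Y_0$, adjunction shows that $\omega\wedge\bigwedge_{i\ge2}du_i/u_i$ generates that of $Z$. By Lemma 2.2, $A_Z(w)=A_{Y_0}(w')$ for every $T'$-invariant valuation $w$ with a centre on $Z$. If $w'$ is trivial, the $w(u_i)$ are nonnegative with sum zero, so $w$ is trivial. Applying this to the divisors of an equivariant resolution shows that $Z$ is klt.

The decomposition into $T'$-eigenspaces is $\mathcal O(Z)=\bigoplus Bu^\beta$, where $\beta$ runs over the elements of $\mathbb N^j$ with at least one zero entry. Put $\gamma_i=w(u_i)$, so that $\sum\gamma_i=w'(F)$. The colength of $\{w\ge\lambda\}$ is the sum over $\beta$ of the colengths of $\{w'\ge\lambda-\langle\beta,\gamma\rangle\}$. Summing over each of the $j$ faces $\beta_i=0$ gives
$$\mathrm{vol}(w)=\mathrm{vol}(w')\,\frac{\gamma_1+\dots+\gamma_j}{\gamma_1\cdots\gamma_j}.$$
The inequality of arithmetic and geometric means concludes the proof. ∎

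### 3.2 A lower bound for the normalized volume

Let $w$ be a $T$-invariant valuation centred at the vertex of $Z$. Rescale it so that the minimum of $w'(h)/\mathrm{wt}(h)$, over homogeneous $h\in B$ of positive weight, equals $1$. This minimum is attained on a generator of $B$.

Then $\bar w=w'-\mathrm{wt}$ is a valuation whose centre on $Y_0$ exists and is not the vertex. Put $\xi=A_{Y_0}(\bar w)$. Since $Y_0$ is klt, $\xi\ge0$, with equality only if $\bar w$ is trivial.

**Proposition 3.2.** *With $\kappa=\frac{j-1}2-NaC>0$, we have*
$$\widehat{\mathrm{vol}}(w)\ \ge\ \exp\Big(\frac{\kappa\,\xi}{a+\xi}\Big)\,\widehat{\mathrm{vol}}(\mathrm{wt}).$$

**Proof.** We estimate the three terms of Lemma 3.1.

- By (2), $A_{Y_0}(w')=a+\xi$.
- The pair $(Y_0,\operatorname{div}F)$ is log canonical at the generic point of the centre of $\bar w$. So $w'(F)\le\tau+\xi$.
- By (3), $w'(h)\le(1+C\xi)\,\mathrm{wt}(h)$ for homogeneous $h$. So $\mathrm{vol}(w')\ge(1+C\xi)^{-N}\,\mathrm{vol}_{Y_0}(\mathrm{wt})$.

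Lemma 3.1 is an equality for $\mathrm{wt}$, hence
$$\frac{\widehat{\mathrm{vol}}(w)}{\widehat{\mathrm{vol}}(\mathrm{wt})}\ \ge\ \Big(\frac{1+\xi/a}{1+C\xi}\Big)^{N}\Big(\frac{1+\xi/a}{1+\xi/\tau}\Big)^{j-1}.$$
Put $y=\xi/(a+\xi)$. Using $\tau\ge2a$, we have
$$\frac{1+C\xi}{1+\xi/a}=1-y+aCy\le e^{aCy},\qquad \frac{1+\xi/\tau}{1+\xi/a}=1-y+\frac a\tau y\le e^{-y/2}.$$
The ratio is therefore at least $e^{\kappa y}$. ∎

**Proof of Theorem 1.2.** By (A), the minimizer on $Z$ is $T$-invariant. Proposition 3.2 then shows that $\mathrm{wt}$ is a minimizer, so $Z$ is K-semistable.

Let $\tilde F$ be a polynomial on $\mathbb A^N$ with initial form $F$. Extend $v$ monomially to $\mathbb A^{N+j}$ by giving weight $\tau/j$ to each $u_i$; the graded ring is $B[u_1,\dots,u_j]$. Lemma 2.3, applied to $G=u_1\cdots u_j-\tilde F$, gives an isolated klt hypersurface singularity $X$ with $X_0\simeq Z$.

It remains to show that $C_xX\simeq Z$. The $T$-equivariant test configuration in (C) is given by a $T$-invariant valuation $w_1$ on $Z$, whose graded ring is $\mathcal O(C_xX)$. For small $\varepsilon>0$, the valuation $w_\varepsilon=\mathrm{wt}+\varepsilon w_1$ is centred at the vertex. Its normalized volume equals that of the corresponding grading of $C_xX$ (see [LX2, LWX]). The latter is a smooth function of $\varepsilon$ on both sides of $0$, and it is minimal at $0$ because $C_xX$ is K-semistable. Thus
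$$\widehat{\mathrm{vol}}(w_\varepsilon)=\widehat{\mathrm{vol}}(\mathrm{wt})+O(\varepsilon^2).$$

Let $\mu$ be the minimum of $w_1(h)/\mathrm{wt}(h)$ over homogeneous $h\in B$ of positive weight. The number $\xi$ attached to $w_\varepsilon$ is
$$\frac{\varepsilon}{1+\varepsilon\mu}\,A_{Y_0}(w_1|_B-\mu\,\mathrm{wt}).$$
By Proposition 3.2, the last log discrepancy must vanish. So $w_1=\mu\,\mathrm{wt}$ on the homogeneous elements of $B$, and $w_1$ is constant on the nonzero elements of each space $B_ku^\beta$. Its graded ring is therefore $\mathcal O(Z)$. ∎

**Remark 3.3.** By the choice of $\tau$, the equation of $Z$ lies in the square of the maximal ideal. The embedding dimension of $Z$ is thus that of $Y_0$ plus $j$.

## 4. Schubert divisors

Fix $p\ge2$. Let $R$ be the Plücker coordinate ring of $\mathrm{Gr}(p,2p)$, and let $\pi_0$ be the coordinate indexed by $\{1,\dots,p\}$. The ring $R/(\pi_0-1)$ is the polynomial ring on $p\times p$ matrices, and the other Plücker coordinates become, up to sign, the minors of all sizes [BV].

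Let $S=\{\pi_0=0\}$ be the Schubert divisor. Its coordinate ring $B=R/(\pi_0)$ is a normal Gorenstein domain [BV] of embedding dimension $\binom{2p}p-1$. Put $Y_0=\operatorname{Spec}B$.

### 4.1 Log canonical thresholds

**Lemma 4.1.** *The cone $Y_0$ is klt. If $h\in B$ is nonzero, vanishes at the vertex and has Plücker degree at most $k$, its log canonical threshold at the vertex is at least $1/k$.*

**Proof.** Consider a Borel subgroup of $GL_{2p}$ that preserves $S$. Its unipotent radical acts transitively on the open cell of $S$. The complement $\partial S$ of this cell is the reduced divisor of a Plücker coordinate $\pi_1$.

On a Bott–Samelson resolution of $S$, the anticanonical class is the sum of the simple normal crossing boundary and a globally generated class [BK, §2.2]. Pushing forward the boundary plus a general member of that class gives a log canonical Calabi–Yau pair on $S$ whose boundary contains $\partial S$. So $(S,\partial S)$ is log canonical.

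Since $-(K_S+\partial S)=\mathcal O(2p-2)$ is ample, $(Y_0,\operatorname{div}\pi_1)$ is log canonical. As $Y_0$ is smooth where $\pi_1\ne0$, it is klt.

The threshold at the vertex is lower semicontinuous and invariant under the Borel subgroup. By the Borel fixed point theorem, we may assume that $h$ is an eigenvector. It is then homogeneous of some degree $i\le k$. The rational function $h/\pi_1^i$ on $S$ is invariant under the unipotent radical, hence constant. So the threshold is at least $1/i$. ∎

### 4.2 The degeneration

Give weight $2\ell-1$ to each Plücker coordinate that corresponds to a minor of size $\ell$. In particular, $\pi_0$ has weight $-1$. This defines a grading $R=\bigoplus R_\lambda$, because $2\ell-1=(2\ell-p)+(p-1)$, and $2\ell-p$ is the weight of a one-parameter subgroup of $SL_{2p}$.

**Lemma 4.2.** *With this grading, $Y_0$ is a special degeneration of $\mathbb A^{p^2}$. We have $a=2p^2-2p+1$, and (3) holds with $C=1$.*

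**Proof.** Each $R_\lambda$ injects into $R/(\pi_0-1)$. The images form a decreasing filtration whose graded ring is $\bigoplus R_\lambda/\pi_0R_{\lambda+1}=B$.

The image of $R_0$ is the whole polynomial ring, and that of $R_1$ is the maximal ideal of the origin. Elements in the image of $R_\lambda$ vanish to order at least $\lambda/2$ there, so the filtration is separated. Since $B$ is a domain of dimension $p^2$, the filtration is that of a divisorial valuation centred at the origin. The cone $Y_0$ is klt by Lemma 4.1.

The canonical module of $R$ is generated by an $SL_{2p}$-invariant element of Plücker degree $2p$, which has weight $2p(p-1)$. Taking the residue along $\pi_0=0$ adds $1$ to the weight. By (2), this gives the value of $a$.

Finally, every generator of $B$ has weight at least $1$. An element of weight $k$ thus has Plücker degree at most $k$, and Lemma 4.1 gives (3) with $C=1$. ∎

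**Proof of Corollary 1.3.** Put $N=p^2$ and $j=n-p^2+1$. Then
$$j>4p^4>2p^2(2p^2-2p+1)+1,$$
so (4) holds by Lemma 4.2. Section 3 gives an isolated klt hypersurface singularity of dimension $n$ with tangent cone $Z$. By Remark 3.3, the embedding dimension of $Z$ is $\binom{2p}p-1+j=n-p^2+\binom{2p}p$. Taking $n=5p^4$ and using $\binom{2p}{p}\ge2^p$ proves the last assertion. ∎
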